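\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ch}{\hat{\mathcal{C}}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sup}{\mathbf{Sup}}
\newcommand{\Cts}{\mathbf{Cts}}
\newcommand{\CL}{\mathbf{Cts}^{\ll}}
\newcommand{\LK}{\mathbf{LKFrm}}
\newcommand{\StK}{\mathbf{StKFrm}}
\newcommand{\KR}{\mathbf{KRegFrm}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Dn}{{\Downarrow}}
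\newcommand{\wprod}{\mathop{\textstyle\prod^{\ll}}\limits}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Locally compact locales in Grothendieck toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a geometric morphism $p:\F\to\E$ is a surjection if and only if pullback of compact Hausdorff locales along $p$ is monadic. In that case the locally compact locales of $\E$, and all maps between them, are described by coalgebras in $\F$. This extends the Henry--Townsend theorem from compact Hausdorff locales in presheaf toposes to locally compact locales in every Grothendieck topos.
\end{abstract}

\maketitle

\section{Introduction}

This paper describes the locally compact locales of an arbitrary Grothendieck topos $\E$ in terms of their fibres. For any surjection $p:\F\to\E$ we construct a comonad $T$ on the continuous lattices of $\F$ and establish equivalences
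\[
\KR_{\E}\simeq(\KR_{\F})_T \qquad\text{and}\qquad \LK_{\E}\simeq(\LK_{\F})_T^{\sqsubseteq}.
\]
Here $\KR$ and $\LK$ are the categories of compact regular frames and of continuous frames, dual to compact Hausdorff and to locally compact locales. On the right are categories of $T$-coalgebras, with strict and with lax morphisms respectively. Conversely, the first equivalence forces $p$ to be a surjection. The comonad has a simple formula when epimorphisms split in $\F$, and every $\E$ is covered by such an $\F$.

Henry and Townsend \cite{HT} proved that $\KR_{\Ch}\simeq[\C^{op},\KR]$ for a presheaf topos $\Ch$. This is the first equivalence for the cover of $\Ch$ by the objects of $\C$. Townsend \cite{T25} then treated continuous lattices when $\C$ is a single arrow. Two special cases show what is gained here.
\begin{itemize}
\item For every small category $\C$, a locally compact locale in $\Ch$ is the same as a presheaf of continuous frames whose transition maps preserve joins and the way-below relation. Frame homomorphisms correspond to lax natural transformations (Corollary \ref{cor:presheaf}).
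\item For every space $X$, a compact Hausdorff locale in $Sh(X)$ is the same as a family $(K_x)_{x\in X}$ of compact Hausdorff spaces with maps
\[
\lim_{U\ni x}\ \beta\Big(\bigsqcup_{y\in U}K_y\Big)\longrightarrow K_x
\]
satisfying the unit and associativity laws of a monad. There is a similar formula for every topos with enough points (Corollary \ref{cor:points}).
\end{itemize}

Like the theorem of \cite{HT}, the result belongs to open/proper duality \cite{T06}. Surjections are the geometric morphisms along which pullback of discrete locales is comonadic. We are showing that they are also those along which pullback of compact Hausdorff locales is monadic.

The argument runs as follows. Section \ref{sec:prox} presents continuous lattices as completions of models of a geometric theory. Section \ref{sec:move} uses this to pull them back along $p$ and to construct a right adjoint to pullback, hence the comonad $T$, which is computed in Section \ref{sec:examples}. The main theorem is proved in Section \ref{sec:main}. Its key step is a formula, built from adjoints, for an idempotent in $\E$ whose splitting is a prescribed coalgebra.

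One could ask for more: a description of all locales, or a description by functors on a site of $\E$. Section \ref{sec:limits} shows that the natural form of each statement is false. It also determines exactly which frames in $\Ch$ come from presheaves of fibres, and exactly which continuous lattices in $\E$ come from a site.

\section{Proximity semilattices}
\label{sec:prox}

Topos means Grothendieck topos, and a subscript indicates that a category is formed internally. We argue constructively, so that the arguments apply inside any topos. Classical principles in $\Set$ are used only in Examples \ref{ex:split} and \ref{ex:points}, in Corollary \ref{cor:points}, and from Example \ref{ex:nofibres} onwards.

Let $\Cts$ be the category of continuous lattices and Scott continuous (directed join preserving) maps, ordered pointwise. Let $\CL$ be the subcategory of maps preserving all joins and the way-below relation $\ll$. We use the following standard facts, which hold constructively (see \cite[VII.2]{Stone} and \cite{Vickers}).
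\begin{itemize}
\item The relation $\ll$ is interpolative. A retract of a continuous lattice by Scott continuous maps is continuous.
\item A join preserving map $\phi$ lies in $\CL$ if and only if its right adjoint, written $\phi^r$, is Scott continuous. So $\CL$ consists of the left adjoints of $\Cts$. A join preserving order embedding reflects $\ll$.
\item Binary joins and meets are Scott continuous. So a distributive continuous lattice is a frame.
\end{itemize}

The morphisms of $\LK$ are all frame homomorphisms. A continuous frame is \emph{stably compact} if $1\ll1$ and $\ll$ is closed under binary meets. These frames, with the homomorphisms that preserve $\ll$, form a category $\StK$. Write $a\triangleleft b$ if $a\wedge z=0$ and $z\vee b=1$ for some $z$. In a compact regular frame $\ll$ coincides with $\triangleleft$ \cite[VII.3.5]{Stone}. So $\KR$ is the full subcategory of $\StK$ on the frames in which $a\ll b$ implies $a\triangleleft b$.

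The next definition is a variant of those in \cite{Vickers,Kawai,T26}.

\begin{definition}
A \emph{proximity semilattice} is a poset $B$ with finite joins and a relation $\prec$ such that:
\begin{itemize}
\item[(P1)] $a\prec b$ implies $a\le b$, and $a'\le a\prec b\le b'$ implies $a'\prec b'$;
\item[(P2)] $0\prec0$, and if $a\prec b$ and $a'\prec b'$ then $a\vee a'\prec b\vee b'$;
\item[(P3)] if $a\prec b$ then $a\prec c\prec b$ for some $c$.
\end{itemize}
A \emph{morphism} is a map preserving finite joins and $\prec$. We call $B$ \emph{stable} if it is a distributive lattice and
\begin{itemize}
\item[(P4)] $1\prec1$, and if $a\prec b$ and $a'\prec b'$ then $a\wedge a'\prec b\wedge b'$.
\end{itemize}
We call $B$ \emph{regular} if it is stable and
\begin{itemize}
\item[(P5)] if $a\prec b$ then there are $z\prec z'$ with $a\wedge z'=0$ and $z\vee b=1$.
\end{itemize}
\end{definition}

All these axioms are geometric. Inverse image functors therefore preserve them, and those of surjections reflect them.

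\begin{example}
We always regard a continuous lattice as a proximity semilattice by means of $\ll$. A Boolean algebra with $\le$ is a regular proximity semilattice. So is a normal distributive lattice with $\triangleleft$, and for these the following construction is the functor $C$ of \cite{HT}.
\end{example}

\begin{construction}
An ideal $I$ of $B$ is \emph{rounded} if for each $a\in I$ there is $b\in I$ with $a\prec b$. Let $C(B)$ be the poset of rounded ideals. By (P1)--(P3) it contains each $\Dn b=\{a\mid a\prec b\}$. For any monotone map $h:B\to B'$ put
\[
C(h)(I)=\bigcup_{a\in I}\Dn h(a).
\]
\end{construction}

\begin{proposition}\label{prop:C}
Let $B$ be a proximity semilattice.

1. $C(B)$ is a continuous lattice, closed under joins in $idl(B)$, and $I\ll J$ if and only if $I\subseteq\dn b$ for some $b\in J$. For a continuous lattice $L$, the map $\Dn:L\to C(L)$ is an isomorphism, and it identifies a Scott continuous $\phi$ with $C(\phi)$.

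2. Let $M$ be a complete lattice. Composition with $\Dn$ is an order isomorphism from the Scott continuous maps $\phi:C(B)\to M$ to the monotone maps $\rho:B\to M$ satisfying $\rho(b)=\bigvee_{a\prec b}\rho(a)$. If $M$ is continuous, $\phi$ preserves $\ll$ if and only if $\rho$ sends $\prec$ into $\ll$.

3. $C(h)$ is Scott continuous and $C(h')C(h)\le C(h'h)$. If $h$ is a morphism then $C(h)(I)=\dn h[I]$, and $C(h)$ lies in $\CL$.

4. If $B$ is stable then $C(B)$ is a stably compact subframe of $idl(B)$, and it is regular if and only if $B$ is. A morphism of stable proximity semilattices that preserves finite meets induces a frame homomorphism.
\end{proposition}

\begin{proof}
1. Directed unions of rounded ideals are rounded, and so are finite joins by (P2). Each rounded $J$ is the directed union of the $\Dn b$ with $b\in J$. This gives the description of $\ll$, and shows that $C(B)$ is continuous. A rounded ideal $I$ of $L$ equals $\Dn\bigvee I$, so $\Dn$ is invertible. Finally $C(\phi)(\Dn x)=\bigcup_{x'\ll x}\Dn\phi(x')=\Dn\phi(x)$.

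2. We have $\Dn b=\bigcup_{a\prec b}\Dn a$, and the inverse sends $\rho$ to $I\mapsto\bigvee\rho[I]$. For the last claim, $I\ll J$ holds exactly when $I\subseteq\Dn a$ and $\Dn b\subseteq J$ for some $a\prec b$.

3. The first sentence is immediate from the formula. If $h$ is a morphism and $a\prec a'\in I$, then $h(a)\in\Dn h(a')$; hence $C(h)(I)=\dn h[I]$. So $C(h)$ is a restriction of $idl(h)$. It therefore preserves joins, and it preserves $\ll$ by part 1.

4. By (P4), finite intersections of rounded ideals are rounded. Stable compactness follows from the description of $\ll$. The claim about morphisms holds because $idl$ sends homomorphisms of distributive lattices to frame homomorphisms.

Suppose that (P5) holds and $I\ll J$. Choose $a\prec b$ with $I\subseteq\dn a$ and $b\in J$, and take $z\prec z'$ as in (P5). Then $\Dn z'$ witnesses $I\triangleleft J$. Conversely, suppose that $C(B)$ is regular and $a\prec b$. Choose $a\prec c\prec b$. Since $\Dn c\triangleleft\Dn b$, there is a rounded $J$ with $\Dn c\cap J=\{0\}$ and $J\vee\Dn b=B$. Take $z\in J$ with $z\vee b=1$, and $z'\in J$ with $z\prec z'$. Then $a\wedge z'\in\Dn c\cap J$, so $a\wedge z'=0$.
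\end{proof}

The last result of this section is needed only to compute $T$ in Example \ref{ex:points}.

\begin{lemma}\label{lem:colim}
The functor $C$ sends filtered colimits of proximity semilattices to colimits in $\CL$. If the semilattices are stable (regular) and the transition maps preserve finite meets, these are also colimits in $\StK$ (in $\KR$).
\end{lemma}

\begin{proof}
Let $\iota_k:B_k\to B$ be a filtered colimit, put $\lambda_k=C(\iota_k)$, and let $\phi_k:C(B_k)\to M$ be a cocone in $\CL$. The map $\phi=\bigvee_k\phi_k\lambda_k^r$ is Scott continuous.

Suppose that $\lambda_lJ'\subseteq\lambda_kJ$. For each $b\in J'$ there is $a\in J$ with $\iota_lb\le\iota_ka$. This inequality holds at some stage of the diagram, so $\phi_l(\Dn b)\le\phi_k(J)$. Hence $\phi_l(J')\le\phi_k(J)$. It follows that $\phi\lambda_k=\phi_k$.

The identity of $C(B)$ is the directed join of the $\lambda_k\lambda_k^r$. So $\phi$ is the only Scott continuous map with $\phi\lambda_k=\phi_k$, and it preserves each lattice operation that all the $\lambda_k$ and $\phi_k$ preserve. Finally, $a\prec b$ in $B$ lifts to $a_0\prec c\prec b_0$ in some $B_k$, and then
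\[
\phi(\Dn a)\le\phi_k(\Dn c)\ll\phi_k(\Dn b_0)\le\phi(\Dn b).\qedhere
\]
\end{proof}

\section{Moving continuous lattices along a geometric morphism}
\label{sec:move}

Fix a geometric morphism $p:\F\to\E$. If $M$ is a complete lattice in $\F$ then $p_*M$ is one in $\E$. The join of a family $X\to p_*M$ along a map $X\to Y$ is the transpose of the join of $p^*X\to M$ along $p^*X\to p^*Y$. Directed families transpose to directed families, so $p_*$ preserves Scott continuous maps. It also preserves frames and join preserving maps. Pullback of locales is the left adjoint of $p_*$ on frames \cite[Ch.~VI]{JT}.

Let $B$ be a proximity semilattice in $\E$. A map $X\to C(B)$ is a subobject of $X\times B$ satisfying geometric axioms. Applying $p^*$ to this subobject gives a map $p^*X\to C(p^*B)$, naturally in $X$. We thus obtain a map
\[
u:C(B)\to p_*C(p^*B),
\]
which is Scott continuous because $p^*$ preserves unions. The next proposition is essentially known (compare \cite{SVW,T04,T26}); we prove it in the form we need.

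\begin{proposition}\label{prop:pullback}
For any complete lattice $M$ in $\F$, the assignment $\phi\mapsto\bar\phi=p_*\phi\circ u$ is an order isomorphism from the Scott continuous maps $C(p^*B)\to M$ to the Scott continuous maps $C(B)\to p_*M$. Hence $p^\#L=C(p^*L)$ defines an order enriched functor $\Cts_\E\to\Cts_\F$, under which $C(B)$ and $C(h)$ go to $C(p^*B)$ and $C(p^*h)$. Moreover:

1. $p^\#$ preserves finite products and the lattice operations. If $M$ is continuous or a frame, a Scott continuous $\phi:p^\#L\to M$ preserves finite joins, or finite meets, if and only if $\bar\phi:L\to p_*M$ does.

2. If $M$ is continuous, $\phi$ preserves $\ll$ if and only if $\bar\phi$ sends $\ll$ into $p_*(\ll)$.

3. $p^\#$ restricts to $\CL$, $\LK$, $\StK$ and $\KR$. On frames it is pullback of locales.

4. Suppose that $p$ is a surjection. Then $p^\#\chi\le p^\#\chi'$ implies $\chi\le\chi'$. A continuous lattice $L$ is distributive if $p^\#L$ is, and $\chi$ is a lattice homomorphism if $p^\#\chi$ is. A stably compact frame $L$ is regular if $p^\#L$ is.
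\end{proposition}

\begin{proof}
The map $\bar\phi\circ\Dn$ is the transpose of $\phi\circ\Dn$ under $p^*\dashv p_*$. By the description of joins in $p_*M$, a map $p^*B\to M$ satisfies the conditions of Proposition \ref{prop:C}(2) if and only if its transpose does. This gives the order isomorphism, and also part 2. So $p^\#$ is a functor for which $u$ is natural, and $p^\#C(B)$ and $C(p^*B)$ have the same universal property. The formula for $C(h)$ is geometric, so $p_*C(p^*h)\circ u=u\circ C(h)$, as required.

1. Both $C$ and $p^*$ preserve finite products. The operations $\vee,\wedge,0,1$ are the adjoints in $\Cts$ of the maps $L\to L\times L$ and $L\to1$, so $p^\#$ preserves them. So does $p_*$, and by naturality $u$ is a lattice homomorphism. This gives `only if'. If $\bar\phi$ preserves $\wedge$, then $\phi\circ\wedge$ and $\wedge\circ(\phi\times\phi)$ are Scott continuous maps $p^\#(L\times L)\to M$ which correspond to the same map $L\times L\to p_*M$. They are therefore equal. The other operations are treated in the same way.

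3. The functor $p^\#$ preserves adjunctions, and equations between maps built from the lattice operations. This deals with $\CL$ and $\LK$. Proposition \ref{prop:C}(4) deals with $\StK$ and $\KR$. By part 1, frame homomorphisms $p^\#L\to M$ correspond to frame homomorphisms $L\to p_*M$.

4. Since $p^*$ reflects inclusions of subobjects, $u$ is an order embedding. By naturality of $u$, the functor $p^\#$ reflects inequalities between parallel maps. It therefore reflects the equations that express distributivity and being a homomorphism. If $L$ is stably compact and $C(p^*L)$ is regular, then $p^*L$ satisfies (P5). Hence so does $L$, and $L\cong C(L)$ is regular.
\end{proof}

We now go in the opposite direction. The construction is modelled on the Stone--\v{C}ech compactification of locales \cite{BM,Ban}.

\begin{construction}\label{con:R}
Let $G$ be a continuous lattice in $\F$. The relation $p_*(\ll)$ on $p_*G$ satisfies (P1) and (P2), but possibly not (P3). Let $\prec$ be the union of all its interpolative subrelations, which is again interpolative. The image of an interpolative relation is interpolative, so:
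\begin{itemize}
\item[$(*)$] a map into $p_*G$ that sends an interpolative relation into $p_*(\ll)$ sends it into $\prec$.
\end{itemize}
Apply $(*)$ to the identity map with the relation ${\le}\circ{\prec}\circ{\le}$, to the constant $0$, and to $\vee$ with the relation ${\prec}\times{\prec}$. This shows that $(p_*G,\prec)$ is a proximity semilattice. Define
\[
RG=C(p_*G,\prec),\qquad R\phi=C(p_*\phi),\qquad T=p^\#R,
\]
where $\phi:G\to G'$ is any Scott continuous map. Thus $TG=C(p^*p_*G,p^*(\prec))$ and $T\phi=C(p^*p_*\phi)$.

Let $\sigma:RG\to p_*G$ send an ideal to its join. It preserves joins and sends $\ll$ into $\prec$. So $\sigma=\bar\epsilon$ for a morphism $\epsilon:TG\to G$ of $\CL_\F$. Explicitly, $\epsilon(I)$ is the join of the image of $I$ under the counit $p^*p_*G\to G$.
\end{construction}

\begin{proposition}\label{prop:adjoint}
The functor $R:\CL_\F\to\CL_\E$ is right adjoint to $p^\#$, with counit $\epsilon$ and unit $\eta_L(x)=\dn\{u(x')\mid x'\ll x\}$. The adjunction restricts to $\StK$ and to $\KR$. For arbitrary Scott continuous maps $\chi:L\to M$ in $\E$ and $\phi,\psi$ in $\F$,
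\[
\eta_M\circ\chi\le R(p^\#\chi)\circ\eta_L,\qquad
\epsilon\circ T\phi\le\phi\circ\epsilon,\qquad
T\psi\circ T\phi\le T(\psi\phi).
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:pullback} and $(*)$, morphisms $p^\#L\to G$ of $\CL_\F$ correspond to join preserving maps $\gamma:L\to p_*G$ that send $\ll$ into $\prec$. Such a $\gamma$ is a morphism of proximity semilattices, so
\begin{equation}\label{eq:hat}
\hat\gamma=C(\gamma)\circ\Dn:\ x\mapsto\dn\{\gamma(x')\mid x'\ll x\}
\end{equation}
is a morphism $L\to RG$ of $\CL_\E$. Clearly $\sigma\hat\gamma=\gamma$.

Conversely, let $\xi:L\to RG$ be in $\CL_\E$. If $x'\ll x$ then $\xi(x')$ has an upper bound in $\xi(x)$, so $\sigma\xi(x')\in\xi(x)$. Also $\xi(x)$ is the union of the $\xi(x')\subseteq\dn\sigma\xi(x')$. Hence $\xi=\widehat{\sigma\xi}$. So $\epsilon$ is universal, and the unit is $\hat u$. For $\phi$ in $\CL_\F$, the map $p_*\phi$ is a morphism by $(*)$, and $\sigma\circ R\phi=p_*\phi\circ\sigma$. So the right adjoint acts on morphisms as stated.

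If $G$ is stably compact, $(*)$ applied to $1$ and $\wedge$ shows that $p_*G$ is stable. Then $RG$ is a stably compact subframe of $idl(p_*G)$, so $\sigma$ is a frame homomorphism, and hence so is $\epsilon$. By Proposition \ref{prop:C}(4), $\eta_L$ and $R\phi$ are frame homomorphisms when $L$ and $\phi$ are in $\StK$.

Suppose that $G$ is also regular, and write $a^*$ for the pseudocomplement. In $G$ we have $a\ll b$ if and only if $a^*\vee b=1$, and this implies $b^*\ll a^*$. By $(*)$, $a\prec b$ implies $b^*\prec a^*$ in $p_*G$. Given $a\prec c\prec b$, the elements $z=c^*$ and $z'=a^*$ then verify (P5). So $RG$ is regular.

For the first inequality, let $y\ll\chi(x)$ and choose $x'\ll x$ with $y\ll\chi(x')$. Then $u(y)\prec u\chi(x')=(p_*p^\#\chi)(ux')$, so $u(y)\in R(p^\#\chi)(\eta_Lx)$. The second inequality corresponds, under Proposition \ref{prop:pullback}, to the evident inequality $\sigma\circ R\phi\le p_*\phi\circ\sigma$. The third is Proposition \ref{prop:C}(3).
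\end{proof}

So $T$ is a comonad on $\CL_\F$, with comultiplication $\delta_G=p^\#\eta_{RG}$. It restricts to $\StK_\F$ and $\KR_\F$.

\begin{definition}
A \emph{lax morphism} $(G,\theta)\to(G',\theta')$ between $T$-coalgebras in $\CL_\F$ is a Scott continuous map $\phi:G\to G'$ such that $\theta'\phi\le T\phi\circ\theta$. We write $(\LK_\F)_T^{\sqsubseteq}$ for the category of coalgebras whose underlying lattice is a frame, with the lax morphisms that are frame homomorphisms.
\end{definition}

Lax morphisms compose, by the third inequality above. The structure map of an object of $(\LK_\F)_T^{\sqsubseteq}$ need not preserve finite meets.

\section{Examples of the comonad $T$}
\label{sec:examples}

\begin{example}\label{ex:prod}
For the geometric morphism $\Set^S\to\Set$, pullback is the diagonal functor, so $R$ is the product in $\CL$, $\StK$ or $\KR$. We write it as
\[
\wprod_s G_s=C\big(\textstyle\prod_sG_s,\prec\big),
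\]
where $\prec$ is the largest interpolative relation contained in the componentwise $\ll$. The projections are $\pi_s(I)=\bigvee\{x_s\mid x\in I\}$, and \eqref{eq:hat} gives the map into the product with prescribed components. For compact regular frames this is dual to the coproduct of compact Hausdorff locales, the Stone--\v{C}ech compactification of the disjoint union.
\end{example}

\begin{example}\label{ex:presheaf}
Let $p:\Set^{Ob(\C)}\to\Ch$ be the surjection whose inverse image evaluates at the objects of $\C$. A continuous lattice $L$ in $\Ch$ is in particular a presheaf of proximity semilattices. So it determines a functor
\[
\Phi L:\C^{op}\to\CL,\qquad \Phi L(a)=C(L(a)),
\]
whose family of values is $p^\#L$. Here $L(a)$ carries the sections of the internal relation $\ll$, which may differ from the way-below relation of $L(a)$.

We have $(p_*G)(a)=\prod_{f:b\to a}G_b$. A relation in $\Ch$ is interpolative if and only if it is so at each object. By $(*)$, the relations $\prec$ of Example \ref{ex:prod} on these products are preserved by restriction. They therefore make up the relation $\prec$ on $p_*G$, and
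\[
(TG)_a=\Phi(RG)(a)=\wprod_{f:b\to a}G_b.
\]
The formula for $\epsilon$ shows that the projection $\pi_f$ is $\epsilon_b\circ\Phi(RG)(f)$. For a Scott continuous $\phi$ we have $(T\phi)_a=C(\prod_f\phi_b)$.
\end{example}

\begin{example}\label{ex:split}
Suppose that epimorphisms split in $\F$. Then $p_*$ preserves epimorphisms, so $p_*(\ll)$ is already interpolative, and
\[
TG=C\big(p^*p_*G,\ p^*p_*(\ll)\big).
\]
That is, we apply the usual comonad $p^*p_*$ and then complete. By Barr's theorem \cite{Barr}, every topos receives a surjection from the topos of sheaves on a complete Boolean algebra, in which epimorphisms split. So this formula is available for every $\E$.
\end{example}

\begin{example}\label{ex:points}
Let $(q_s)_{s\in S}$ be a family of points of $\E=Sh(\C,J)$, regarded as flat functors $\C\to\Set$, and let $p:\Set^S\to\E$ be the induced morphism. Then $(p_*G)(c)$ is the product of the $G_t$ over the pairs $t\in S$, $w\in q_t(c)$. The stalk of a sheaf at $q_s$ is the filtered colimit of its values over the pairs $c\in\C$, $v\in q_s(c)$. Examples \ref{ex:prod} and \ref{ex:split} and Lemma \ref{lem:colim} give
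\[
(TG)_s=\colim_{c,\ v\in q_s(c)}\ \ \wprod_{t,\ w\in q_t(c)}G_t .
\]
This is the formula for the Godement comonad $p^*p_*$, now interpreted in $\CL$, $\StK$ or $\KR$.
\end{example}

\section{Proof of the main theorem}
\label{sec:main}

\begin{theorem}\label{thm:main}
The following conditions on a geometric morphism $p:\F\to\E$ are equivalent:
\begin{itemize}
\item[(a)] $p$ is a surjection;
\item[(b)] $p^\#:\KR_\E\to\KR_\F$ is comonadic;
\item[(c)] $p^\#:\StK_\E\to\StK_\F$ is comonadic;
\item[(d)] $p^\#:\CL_\E\to\CL_\F$ is comonadic.
\end{itemize}
When they hold, $L\mapsto(p^\#L,p^\#\eta_L)$ is an equivalence from $\Cts_\E$ to the category of $T$-coalgebras and lax morphisms. It restricts to an equivalence
\[
\LK_\E\simeq(\LK_\F)_T^{\sqsubseteq}.
\]
\end{theorem}

\begin{proof}
In Steps 1--4 we assume (a). By Proposition \ref{prop:pullback}(4), equations and inequalities between Scott continuous maps of $\E$ can then be checked after applying $p^\#$. Recall that $p^\#$ preserves adjunctions. We shall also use the following observation about a map $\alpha$ of $\CL$ with a monotone retraction $\rho$. Such an $\alpha$ is an order embedding, and
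\begin{equation}\label{eq:retract}
\alpha^r\alpha=1,\qquad\alpha^r=\rho\alpha\alpha^r\le\rho.
\end{equation}
This applies to any coalgebra structure, with $\rho=\epsilon$. Write $\theta_L=p^\#\eta_L$.

\medskip
\emph{Step 1: lax morphisms.} For a Scott continuous $\chi:L\to M$, the map $p^\#\chi$ is a lax morphism by Proposition \ref{prop:adjoint}. Conversely, given a lax morphism $\phi:p^\#L\to p^\#M$, put $\chi=\eta_M^r\circ R\phi\circ\eta_L$. Laxness, \eqref{eq:retract} and Proposition \ref{prop:adjoint} give in turn
\[
\phi\le\theta_M^r\circ T\phi\circ\theta_L\le\epsilon\circ T\phi\circ\theta_L\le\phi\circ\epsilon\circ\theta_L=\phi .
\]
The second term is $p^\#\chi$. So $\phi=p^\#\chi$, and $\chi$ is unique because $p^\#$ is faithful.

\medskip
\emph{Step 2: strict morphisms.} Suppose that $\phi$ is a morphism of coalgebras in $\CL_\F$, and let $\chi$ be as in Step 1. The equations $\eta_M\chi=R\phi\circ\eta_L$ and $\eta_M^r\eta_M=1$ hold because they hold after applying $p^\#$. So $\eta_M\chi$ preserves joins and $\ll$, while $\eta_M$ is a join preserving order embedding. Hence $\chi$ lies in $\CL_\E$.

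\medskip
\emph{Step 3: objects.} Let $(G,\theta)$ be a coalgebra. Both $R\theta$ and $\eta_{RG}$ are maps $RG\to RTG$ of $\CL_\E$, so we can form the Scott continuous map
\[
k=\eta_{RG}^r\circ R\theta\circ(R\theta)^r\circ\eta_{RG}:RG\to RG .
\]
We claim that $p^\#k=\theta\theta^r$. Put $t=T\theta$, $\delta=\delta_G$ and $e=\epsilon_{TG}$, so that $p^\#k=\delta^r t\,t^r\delta$. We have
\[
t\theta=\delta\theta,\qquad e\delta=1,\qquad et=\theta\epsilon .
\]
Using $t=t\,t^rt$ we find
\[
\delta\theta\theta^r=t\theta\theta^r=t\,t^rt\theta\theta^r=t\,t^r\delta\theta\theta^r\le t\,t^r\delta,
\]
and so $\theta\theta^r\le\delta^rt\,t^r\delta$. For the reverse inequality put $g=\epsilon\,t^r\delta$. Then $\theta g=e\,t\,t^r\delta\le e\delta=1$, so $g\le\theta^r$. Since $\delta^r\le e$ by \eqref{eq:retract},
\[
\delta^rt\,t^r\delta\le e\,t\,t^r\delta=\theta g\le\theta\theta^r .
\]
This proves the claim.

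The map $\theta\theta^r$ is idempotent and below the identity, so the same is true of $k$. Its lattice $L$ of fixed points is a Scott continuous retract of $RG$, and is therefore continuous. The inclusion $i:L\to RG$ lies in $\CL_\E$, with $i^ri=1$ and $i\,i^r=k$. Now $p^\#i$ and $\theta$ split the same idempotent, so there is an isomorphism $j:p^\#L\to G$ with $\theta j=p^\#i$. Then $j=\epsilon\circ p^\#i$, which by adjunction means that $i=Rj\circ\eta_L$. Applying $p^\#$ gives $\theta j=Tj\circ\theta_L$, so $j$ is an isomorphism of coalgebras.

Steps 1--3 prove (d) and the statement about $\Cts_\E$.

\medskip
\emph{Step 4: frames.} By Proposition \ref{prop:pullback}, $L$ is a frame if and only if $p^\#L$ is, and $\chi$ is a frame homomorphism if and only if $p^\#\chi$ is. This gives the statement about $\LK_\E$. With Step 2, it also shows that the comparison functors in (b) and (c) are full and faithful.

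Let $(G,\theta)$ be a coalgebra in $\StK_\F$, and construct $L$ as in Step 3. Since $p^\#i=\theta j$ is a frame homomorphism, so is $i$. Thus $L$ is a subframe of the stably compact frame $RG$, and $i$ preserves and reflects $\ll$. So $L$ is stably compact. If $G$ is regular then so is $L$, by Proposition \ref{prop:pullback}(4). This proves (b) and (c).

\medskip
\emph{Step 5: the converse.} Assume (b), (c) or (d), so that $p^\#$ reflects isomorphisms in the category concerned. To prove (a) it is enough to show that a monomorphism $A\subseteq A'$ inverted by $p^*$ is invertible. Let $h$ be the induced homomorphism of free Boolean algebras, which $p^*$ also inverts. Taking $\prec$ to be $\le$, the map $C(h)=idl(h)$ belongs to all three categories, and $p^\#C(h)=C(p^*h)$ is invertible. So $idl(h)$ is invertible, and $h$ is onto.

Thus, internally, each $x\in A'$ is a Boolean combination of some $a_1,\dots,a_n\in A$. As $A'$ is the filtered colimit of the finite cardinals mapping to it, this equation lifts to the free Boolean algebra on a finite cardinal. There, no generator is a combination of the other generators. So $x$ is one of the $a_i$, and $A=A'$.
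\end{proof}

For presheaves $G,G'$ of posets, a \emph{lax natural transformation} is a family of monotone maps $\phi_a:G(a)\to G'(a)$ with $G'(f)\phi_a\le\phi_bG(f)$ for all $f:b\to a$. Following \cite{HT}, let $\tilde G$ be the presheaf
\[
\tilde G(a)=\Big\{(x_f)\in\prod_{f:b\to a}G(b)\ \Big|\ G(g)x_f\le x_{fg}\text{ for all }c\xrightarrow{g}b\xrightarrow{f}a\Big\}.
\]

\begin{corollary}\label{cor:presheaf}
Let $\C$ be any small category. The functor $\Phi$ of Example \ref{ex:presheaf} gives an equivalence $\mathfrak K_{\Ch}\simeq[\C^{op},\mathfrak K]$ for $\mathfrak K=\CL$, $\StK$ and $\KR$.

It also gives an equivalence between $\LK_{\Ch}$ and the following category. The objects are the functors $\C^{op}\to\CL$ whose values are frames. The morphisms are the lax natural transformations whose components are frame homomorphisms.

In each case $L\cong\widetilde{\Phi L}$.
\end{corollary}

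\begin{proof}
Since $\mathfrak K$ has products, the forgetful functor $[\C^{op},\mathfrak K]\to\mathfrak K^{Ob(\C)}$ is comonadic, with right adjoint given by $a\mapsto\prod^{\ll}_{f:b\to a}G_b$. Its composite with $\Phi$ is $p^\#$. By Example \ref{ex:presheaf}, the canonical map from $\Phi R$ to this right adjoint is invertible. So the two comonads agree, and $\Phi$ is an equivalence by Theorem \ref{thm:main}.

It remains to identify the lax morphisms. The coalgebra corresponding to a functor $G$ satisfies $\pi_f\theta_a=G(f)$, so by \eqref{eq:hat}
\[
\theta_a(x)=\dn\{(G(f)x')_f\mid x'\ll x\}.
\]
If $\theta'\phi\le T\phi\circ\theta$, then composing with $\pi_f$ and using $\pi_f(T\phi)_a\le\phi_b\pi_f$ gives $G'(f)\phi_a\le\phi_bG(f)$. Conversely, let $\phi$ be lax natural and $y\ll\phi_a(x)$. Choose $x'\ll x$ with $y\ll\phi_a(x')$. By $(*)$,
\[
(G'(f)y)_f\prec(G'(f)\phi_ax')_f\le(\phi_bG(f)x')_f .
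\]
So $(G'(f)y)_f\in(T\phi)_a\theta_a(x)$, and $\phi$ is a lax morphism.

Finally $L\cong C(L)$. As in \cite[\S4]{HT}, an element of $C(L)(a)$ is a family of rounded ideals $I_f\in C(L(b))$ with $L(g)[I_f]\subseteq I_{fg}$. This is an element of $\widetilde{\Phi L}(a)$.
\end{proof}

The case $\mathfrak K=\KR$ is the theorem of \cite{HT}. The statement about $\LK$ also contains the other half of the open/proper duality. The discrete locale on a presheaf $A$ corresponds to the presheaf of power sets $P(A(a))$, with direct images as transition maps.

\begin{corollary}\label{cor:points}
Let $(q_s)_{s\in S}$ be a jointly surjective family of points of $Sh(\C,J)$. The category of compact Hausdorff locales in $Sh(\C,J)$ is monadic over the category of $S$-indexed families of compact Hausdorff spaces. The monad sends $K$ to the family
\[
s\ \mapsto\ \lim_{c,\ v\in q_s(c)}\ \beta\Big(\bigsqcup_{t,\ w\in q_t(c)}K_t\Big).
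\]
\end{corollary}

\begin{proof}
Dualise Theorem \ref{thm:main}(b) and Example \ref{ex:points}.
\end{proof}

Taking the open sets of a space as the site gives the formula in the introduction.

\begin{remark}
Corollary \ref{cor:presheaf} for $\mathfrak K=\CL$ and $\C=\{0\le1\}$ is the theorem of \cite{T25}. For $\C$ with weak pullbacks, Aravantinos-Sotiropoulos, Karazeris and Wrigley \cite{AKW} give necessary conditions for local compactness in terms of the sections $L(a)$. Corollary \ref{cor:presheaf} classifies by the fibres $C(L(a))$ instead, and needs no condition on $\C$.
\end{remark}

\begin{remark}
Compact Hausdorff and locally compact locales descend along effective descent morphisms of locales, and they are classified by localic groupoids and categories \cite{HT2,T26}; see also \cite{MW}. Those results use descent data on the kernel pair of a cover. For a general surjection such data are not enough. For instance, the kernel pair of the two points covering the Sierpi\'nski locale is trivial, so it does not record the transition map. Corollary \ref{cor:points} is the compact Hausdorff counterpart of presenting a topos with enough points as coalgebras on families of sets, as in Garner's ionads \cite{Garner}.
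\end{remark}

\section{How far the description extends}
\label{sec:limits}

We first drop local compactness. Henry and Townsend did not expect their description by fibres to extend to all frames. We determine its exact range. Let $\Sup$ be the category of complete lattices and join preserving maps. Write $a$ also for the point of $\Ch$ given by an object $a$, and $a^\#$ for the left adjoint of $a_*$ on complete lattices, which agrees with pullback on frames \cite[Ch.~VI]{JT}. A frame $L$ in $\Ch$ is in particular a functor $\C^{op}\to\Sup$.

\begin{proposition}\label{prop:allframes}
Consider the category of functors $G:\C^{op}\to\Sup$ whose values are frames, with the lax natural transformations whose components are frame homomorphisms. Then $G\mapsto\tilde G$ is a full and faithful functor from this category to $\mathbf{Frm}_{\Ch}$, and $a^\#\tilde G\cong G(a)$. A frame $L$ is in the essential image if and only if the join map $\tilde L\to L$ has a join preserving section in $\Ch$.
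\end{proposition}

\begin{proof}
We begin with an arbitrary functor $G:\C^{op}\to\Sup$. Identify $\tilde G$ with the object of those subobjects of $G$ that are a principal downset at every stage. Since each $G(g)$ preserves joins, these are closed under internal intersections. So $\tilde G$ is a complete lattice in $\Ch$. It is generated under joins by the image of $\dn:G\to\tilde G$, whose components preserve joins.

Let $M$ be a complete lattice in $\Ch$, and let $\gamma:G\to M$ be a natural transformation with join preserving components. Then $I\mapsto\bigvee\gamma[I]$ extends $\gamma$ to $\tilde G$, and it has the right adjoint $m\mapsto\{x\mid\gamma(x)\le m\}$. Thus
\[
\Sup_{\Ch}(\tilde G,M)\cong[\C^{op},\Sup](G,M).
\]
(For $\C$ with weak pullbacks this adjunction is proved in \cite{AKW}.) The join map in the statement is its counit.

Taking $M=a_*N$ gives $a^\#\tilde G\cong G(a)$. Now take $M=\widetilde{G'}$. The formula $\gamma_a(x)=(\phi_bG(f)x)_f$ identifies the right hand side with the lax natural transformations $\phi:G\to G'$ in $\Sup$. The extension of $\gamma$ is $\tilde\phi:(x_f)\mapsto(\phi_bx_f)$. So $G\mapsto\tilde G$ is full and faithful on lax natural transformations.

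The counit has a section at each $\tilde G$, by a triangle identity. Conversely, if it has a section at $L$, then $L$ is a retract of $\tilde L$. So it is enough to split an idempotent lax natural transformation $e:G\to G$. Let $H(a)$ be the image of $e_a$, and let $H(f)$ be the restriction of $e_bG(f)$. For $x\in H(a)$ we have $G(f)x\le e_bG(f)x$, and therefore
\[
e_cG(g)G(f)x\le e_cG(g)e_bG(f)x\le e_cG(g)G(f)x .
\]
So $H$ is a functor. The inclusions $H(a)\to G(a)$ and the maps $e_a:G(a)\to H(a)$ are lax natural, and they split $e$.

Finally we restrict to frames. Finite meets and all joins in $\tilde G(a)$ are componentwise, and the projection $\tilde G(a)\to G(a)$ is onto. So each $G(a)$ is a frame if $\tilde G$ is, and $\tilde\phi$ preserves finite meets if and only if every $\phi_a$ does. If each $G(a)$ is a frame then $\tilde G$ has a Heyting implication: $(x\Rightarrow y)_f$ is the largest $z$ such that $G(g)z\wedge x_{fg}\le y_{fg}$ for all $g$. So $\tilde G$ is a frame.
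\end{proof}

In particular, every functor from $\C$ to locales gives the fibres of a locale in $\Ch$. But not every locale in $\Ch$ is determined by its fibres.

\begin{example}\label{ex:nofibres}
Let $\C=(\mathbb N,\ge)$, so that presheaves are sequences $X_0\to X_1\to\cdots$. Let $q$ be the point that takes the colimit. The frame $L=q_*\{0,1\}$ is a constant sequence. It is non-trivial, and it is regular because it is a quotient of $\Omega$.

Let $V$ be the subterminal object supported on the integers greater than $n$. The join of the $V$-indexed family with constant value $1$ is $1$ in $L$, because $q^*V=1$. In any $n_*M$ it is $0$, because $V(n)$ is empty. So a frame homomorphism $L\to n_*M$ exists only for trivial $M$, and every fibre $n^\#L$ is trivial. Thus pullback along a surjection need not reflect isomorphisms of frames, even regular ones. Local compactness cannot simply be omitted from Theorem \ref{thm:main}.
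\end{example}

Next we ask whether coalgebras can be replaced by presheaves on a site, as they can for discrete locales. A \emph{scale} from $a$ to $b$ is a family $(x_r)$, indexed by the rationals in $[0,1]$, with $x_0=a$, $x_1=b$ and $x_r\ll x_s$ for $r<s$. Call a continuous lattice \emph{scaled} if, internally, there is a scale from $a$ to $b$ whenever $a\ll b$. For compact regular frames this is complete regularity.

\begin{proposition}\label{prop:scaled}
Let $i:\E=Sh(\C,J)\to\Ch$ be the inclusion, and let $R$ be the right adjoint of $i^\#$. For a continuous lattice $G$ in $\E$ the following are equivalent:

1. $G$ is a pullback of a continuous lattice in some presheaf topos;

2. $G$ is scaled;

3. the counit $i^\#RG\to G$ is invertible.

Hence the scaled objects of $\CL_\E$ form, up to equivalence, a full reflective subcategory of $[\C^{op},\CL]$. The same holds for $\KR$.
\end{proposition}

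\begin{proof}
Suppose that $G=C(f^*L)$, with $L$ in a presheaf topos. The relation $\ll$ on $L$ is interpolative at each stage. By dependent choice, the object of scales of $L$ maps onto $\ll$. Applying $f^*$, any $a\prec b$ in $f^*L$ are joined by a scale for $\prec$, and $\Dn$ sends this to a scale in $G$. If $I\ll J$ then $I\subseteq\Dn a$ and $\Dn b\subseteq J$ for some $a\prec b$, and we can replace the endpoints by $I$ and $J$. So 1 implies 2.

Suppose that $G$ is scaled, with object of scales $S$. In $\Ch$, the pairs $(x_r,x_s)$ with $x\in i_*S$ and $r<s$ form an interpolative subrelation of $i_*(\ll)$. So the endpoint map sends $i_*S$ into $\prec$. Since $i^*i_*$ is the identity and $S$ maps onto $\ll$, the relation $i^*(\prec)$ is all of $\ll$. The counit is then the isomorphism $C(G)\to G$. So 2 implies 3, and 3 clearly implies 1.

Thus $i^\#$ takes values in the scaled objects, and $R$ is full and faithful on them. Corollary \ref{cor:presheaf} gives the last two sentences.
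\end{proof}

The following example is a localic form of L\"auchli's counterexample to Urysohn's lemma \cite{Lauchli}.

\begin{example}
Let $\Gamma$ be the group of order automorphisms of $\mathbb Q$, topologised by the pointwise stabilisers of finite sets. Let $\E$ be the topos of continuous $\Gamma$-sets. Let $N$ be the lattice of open subsets of $[-\infty,\infty]$ generated by the rays with rational endpoint, and let $a\prec b$ mean that the closure of $a$ lies in $b$. Then $N$ is a regular proximity semilattice in $\E$, so $C(N)$ is a compact regular frame. Its elements are the open subsets of $[-\infty,\infty]$ whose stabiliser is open.

All members of a scale in $\E$ are fixed by the pointwise stabiliser of a single finite set $A\subseteq\mathbb Q$. An invariant open set either contains or misses each of the open intervals into which $A$ cuts $\mathbb R$. So there are only finitely many invariant open sets. A scale from $(0,1)$ to $(-1,2)$ would therefore have $x_r=x_s$ for some $r<s$. This set would be open, closed, non-empty and proper, which is impossible.

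So $C(N)$ is not scaled. By Proposition \ref{prop:scaled}, this compact Hausdorff locale is not a pullback of a locally compact locale in any presheaf topos, whatever site is chosen for $\E$. It is nevertheless described by Corollary \ref{cor:points}, using the canonical point of $\E$.
\end{example}

\end{document}
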